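\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\eE{\mathbb E}
\def\rR{\mathbb R}
\def\esum{\varepsilon_{sum,t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}

\title{The Sharp Message Complexity of Quantum Lotteries\\
and Cheat-penalized Coin Flipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two mistrustful parties exchange $t$ quantum messages in order to divide a unit
prize according to a prescribed lottery. The least possible sum of the amounts
that they can gain by cheating is shown to be $(\pi^4V+o(1))/\ln^2t$, where $V$
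is the variance of the lottery. For weak coin flipping with bias $\epsilon$,
previous work located the logarithm of the number of messages between two
constant multiples of $\epsilon^{-1/2}$. The present result identifies the
constant as $\pi^2/\sqrt8$. It also settles the effect of a cheating penalty
$\Lambda$ on the number of messages. A fixed penalty only divides the exponent by
$\sqrt{1+2\Lambda}$, and polynomially many messages suffice if and only if
$\Lambda=\Omega(1/(\epsilon\ln^2(1/\epsilon)))$. The proofs adapt Ma and Ishwar's
description of the infinite-message limit by functionals that are concave under
the moves of either terminal. Achievability is proved by showing that the quantum
counterparts of these functionals are concave along all lines of negative slope,
with a sharp stability estimate. The converse uses an explicit family of
functionals for which this concavity is tight.
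\end{abstract}

\section{Introduction}

Alice and Bob have agreed to divide a unit prize at random. Alice is to receive
$X$ and Bob $1-X$, where $X$ takes finitely many values in $[0,1]$ and has mean
$\mu$ and variance $V>0$. They have no referee and do not trust each other. They
exchange $t$ alternating quantum messages, and a party caught cheating receives
nothing. Let $\alpha$ be the largest expected payoff that Alice can secure against
an honest Bob, and let $\beta$ be the corresponding quantity for Bob. Honest play
gives $\alpha\ge\mu$ and $\beta\ge1-\mu$. The \emph{minimum sum-bias} $\esum$ is the
infimum of $\alpha+\beta-1$ over all $t$-message protocols.

If $X$ is a fair bit, this is \emph{weak coin flipping}. In the
\emph{cheat-penalized} version, the winner of a fair coin gets $1$, the loser gets
$0$, and a detected cheater gets $-\Lambda$. After an affine change of units this
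is again a lottery. Let $N_\Lambda(\epsilon)$ be the fewest messages with which
both cheating rewards can be held to $\frac12+\epsilon$. Mochon \cite{Mochon} proved
that $N_0(\epsilon)$ is finite for all $\epsilon>0$, and $\ln N_0(\epsilon)$ is now
known up to a constant factor \cite{Miller,Dec26}. This determines $N_0(\epsilon)$
only up to a constant power, which is too coarse to detect the effect of a fixed
penalty. Our objectives are (i) to find the exact rate at which $\esum$ approaches
its infinite-message limit of zero, and (ii) to answer, for the number of messages,
the questions posed in \cite{AMMS} of how much a penalty helps and how large it
must be.

\subsection{Contributions}

For every lottery we prove
\[
\esum=\frac{\pi^4V+o(1)}{\ln^2t}\qquad(t\to\infty).
\]
To leading order, therefore, only the variance matters. For each fixed
$\Lambda\ge0$ it follows that
\[
N_\Lambda(\epsilon)=\exp\left(\frac{\pi^2+o(1)}{\sqrt{8(1+2\Lambda)\epsilon}}\right)
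\qquad(\epsilon\to0).
\]
When $\Lambda$ may depend on $\epsilon$, we show that polynomially many messages
suffice exactly when $\Lambda=\Omega(1/(\epsilon\ln^2(1/\epsilon)))$.

The method comes from interactive source coding. Ma and Ishwar \cite{MI} describe a
$t$-message problem by an increasing sequence of functionals that are concave
alternately under the moves of one terminal and of the other. The infinite-message
limit is the least functional with both concavity properties that majorizes the
zero-message one, and any explicit functional of this kind certifies a converse. In
the quantum problem, operator monotonicity takes the place of concavity. It is not
preserved by pointwise minima, so we do not look for a least element. We keep the
increasing sequence and average it. The result is a pair of functionals, one for
each party, whose distance is of order $1/t$. Both bounds come from the analysis of
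such pairs and their limits.

\subsection{Related work}

Point games are due to Kitaev and were developed by Mochon \cite{Mochon}, whose
paper also considers functions that are operator monotone in each of two variables.
Aharonov et al.\ \cite{ACGKM} simplified the existence proof and obtained
$N_0(\epsilon)\le(1/\epsilon)^{O(1/\epsilon)}$. Ambainis \cite{Amb} proved a lower
bound of $\Omega(\ln\ln(1/\epsilon))$, which Miller \cite{Miller} raised to
$\exp(\Omega(\epsilon^{-1/2}))$. The recent preprint \cite{Dec26} gives protocols
with $\exp(O(\epsilon^{-1/2}))$ messages and logarithmic memory, and so places
$\ln N_0(\epsilon)$ between two constant multiples of $\epsilon^{-1/2}$. It is the
closest work to ours. We do not use its construction, and we do not bound memory.
Penalties were studied in \cite{ABDR,Mochon,AMMS}. We know of no earlier
superpolynomial lower bound for a positive penalty.

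Several ingredients below have antecedents. The outline of our converse is Miller's:
the profiles of the rows of a point game must be concentrated, and concentration is
costly for an analytic function. The sharp constant needs different test functionals
and an uncertainty inequality that goes back to Bohman \cite{Bohman}. The averaging
in Theorem~\ref{thm:char} is dual to the catalyst argument of \cite{Mochon,ACGKM}.
The cancellation between rows and columns in Lemma~\ref{lem:pencil} is akin to that
in Mochon's ladders. Separately convex functions were used to study alternating
martingales by Aumann and Hart \cite{AH}.

\subsection{Organization and notation}

Section~\ref{sec:problem} formulates the problem. Section~\ref{sec:char} gives the
characterization by functionals and states the main result, which is proved in
Sections~\ref{sec:ach} and~\ref{sec:conv}. Section~\ref{sec:ex} treats coin
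flipping. The supporting lemmas are proved in the appendices.

For a function $F$ on the quadrant $[0,\infty)^2$, the \emph{rows} are the functions
$F(\cdot,y)$ and the \emph{columns} are the functions $F(x,\cdot)$. For finitely
supported $p$ we write $\ip Fp=\sum F(x,y)p(x,y)$. Points are ordered
coordinatewise. The pmf of $(X,1-X)$ is $p_0$, and $A^*:=(\mu,1-\mu)$. Finally,
\[
V_A:=\eE[(X-\mu)^2X],\qquad V_B:=\eE[(X-\mu)^2(1-X)].
\]
Both numbers are positive, and $V_A+V_B=V$.

\section{The quantum lottery problem}\label{sec:problem}

In a $t$-message protocol the parties start with no shared state and send $t$
finite-dimensional quantum messages in alternation. Each then measures his or her
own system and declares either a value of $X$ or ``abort.'' If both are honest, they
declare the same value, and it has the law of $X$. Alice's payoff is $x$ if Bob
declares $x$ and $0$ if he aborts. Bob's payoff is $1-x$ if Alice declares $x$ and
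$0$ if she aborts. The \emph{cheating values} $\alpha$ and $\beta$ are the suprema of
the expected payoffs over all quantum strategies, the other party being honest.

Let $\cM$ be the cone of functions on $[0,\infty)$ of the form
\begin{equation}\label{eq:loewner}
f(x)=f(0)+m_\infty x+\int_{(0,\infty)}\frac{x}{x+\lambda}\,m(d\lambda),
\end{equation}
where $m_\infty\ge0$ and $m$ is a positive measure with
$\int m(d\lambda)/(1+\lambda)<\infty$. By L\"owner's theorem \cite[Ch.~V]{Bhatia},
these are the continuous operator monotone functions on $[0,\infty)$. They are also
the continuous real functions on $[0,\infty)$ that continue analytically from
$(0,\infty)$ to the upper half-plane with nonnegative imaginary part. Every
$f\in\cM$ has the following properties.
\begin{itemize}
\item[(M1)] $f$ is nondecreasing and concave, and $w\mapsto f(1/w)$ is convex. Hence
a bound on $|f|$ at two given points of $(0,\infty)$ bounds $f$ and $f'$ on each
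compact subset of $(0,\infty)$.
\item[(M2)] $|f^{(j)}(x)|\le j!\,x^{1-j}f'(x)$ for $x>0$ and $j\ge1$.
\item[(M3)] $f\circ\theta\in\cM$ for every nonnegative $\theta\in\cM$.
\end{itemize}

\begin{definition}[Point games]
Let $p,p'$ be finitely supported pmfs on the quadrant. The difference $p'-p$ is a
\emph{horizontal move} if $\sum_xf(x)(p'(x,y)-p(x,y))\ge0$ for all $y$ and all
$f\in\cM$. Vertical moves are defined symmetrically. A point $A$ is \emph{reachable
in $t$ moves} if there are pmfs $p_1,\dots,p_t$ such that $p_t$ is the point mass at
$A$ and $p_i-p_{i-1}$ is a horizontal move for odd $i$ and a vertical move for even
$i$.
\end{definition}

Since $\cM$ contains all constants, each row of a horizontal move sums to zero. The
zero move is allowed.

\begin{fact}[Kitaev, Mochon \cite{Mochon,ACGKM}]\label{fact:games}
(i) If $(\alpha,\beta)$ is reachable in $t$ moves, some $t$-message protocol has
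cheating values at most $\alpha$ and $\beta$. (ii) If a $t$-message protocol has
cheating values $\alpha$ and $\beta$, then $(\alpha+\delta,\beta+\delta)$ is
reachable in $t+4$ moves for every $\delta>0$.
\end{fact}

This correspondence is usually stated for the fair coin.
Appendix~\ref{app:games} proves it for all lotteries.

\section{Characterization by functionals}\label{sec:char}

\subsection{Test pairs}

\begin{definition}
A \emph{test pair} $(F,G)$ consists of two Borel functions on the quadrant such that
the rows of $F$ and the columns of $G$ belong to $\cM$. Its \emph{mismatch} is
$\Delta:=\sup|F-G|$.
\end{definition}

Pairs with $\Delta=0$ play the part of the marginal-perturbations-concave functionals
of \cite{MI}. The mismatch measures the number of messages, in the following sense.

\begin{theorem}\label{thm:char}
(i) If $A$ is reachable in $t$ moves, every test pair satisfies
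$\ip F{p_0}-F(A)\le t\Delta$.

(ii) Let $A\in[0,1]^2$, $0<\eta\le\frac14$, $B:=192\eta^{-6}$, and let $t\ge6$ be
even. If $A+(3\eta,3\eta)$ is not reachable in $t$ moves, there is a test pair with
\[
|F|,|G|\le B,\qquad\Delta\le\frac{12B}{t-4},\qquad\ip F{p_0}-F(A)>1.
\]
\end{theorem}

Part (ii) rests on an analogue of the alternating sequence of functionals in
\cite{MI}, proved in Appendix~\ref{app:short}.

\begin{lemma}\label{lem:chain}
Let $\cS\subset[0,\infty)$ be finite, and let $\cS^2$ contain a point $Z$ and the
support of $p_0$. If $Z$ is not reachable in $t$ moves, there are functions
$F_1,\dots,F_t$ with the following properties. For odd $i$, $F_i$ is defined on
$[0,\infty)\times\cS$ and has its rows in $\cM$. For even $i$, $F_i$ is defined on
$\cS\times[0,\infty)$ and has its columns in $\cM$. Moreover,
\[
F_1\le F_2\le\dots\le F_t\ \text{ on }\cS^2,\qquad F_t(Z)=0<\ip{F_1}{p_0}.
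\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i) We have $\ip F{p_i-p_{i-1}}\ge0$ for odd $i$, and
$\ip F{p_i-p_{i-1}}\ge\ip{F-G}{p_i-p_{i-1}}\ge-2\Delta$ for even $i$. Sum over $i$.

(ii) Put $n=(t-4)/2$, $\Gamma=2/\eta$, $A'=A+(2\eta,2\eta)$ and
$Z=(z_1,z_2)=A+(3\eta,3\eta)$. Choose a finite set $\cS\subset[0,\Gamma]$ with gaps
at most $\eta/n$ that contains $0,\eta,2\eta,1,2,\Gamma$ and the coordinates of $A'$,
of $Z$ and of the atoms of $p_0$. Take $F_1,\dots,F_t$ from Lemma~\ref{lem:chain}.
Moving along a row and then a column, or in the opposite order, gives
\begin{equation}\label{eq:mono}
F_i(P)\le F_{i+1}(P')\qquad\text{whenever }P\le P'\text{ in }\cS^2.
\end{equation}
In particular $g:=-F_{t-2}(A')\ge0$. We bound the sequence in terms of $g$.

\emph{Upper bound.} Let $K=\Gamma/\eta$. As $F_t(z_1,z_2-\eta)\ge-g$ and $F_t(Z)=0$,
concavity gives $F_t(z_1,\Gamma)\le Kg$. Thus $F_{t-1}(z_1,\Gamma)\le Kg$, while
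$F_{t-1}(z_1-\eta,\Gamma)\ge-g$. Concavity now gives
$F_{t-1}(\Gamma,\Gamma)\le3K^2g=:U$. By \eqref{eq:mono}, $F_i\le U$ on $\cS^2$ for
$i\le t-2$. Some atom $(x_0,y_0)$ of $p_0$ has $F_1(x_0,y_0)>0$, so $g>0$. Rescale so
that $g=1$. Then $U=12\eta^{-4}$.

\emph{Lower bound.} If $f\in\cM$, $f(2)\le U$ and $f(1)\ge-W$ with $W\ge U$, the
convexity of $f(1/w)$ gives $f(\eta)\ge-4W/\eta$. Apply this to $F_1(\cdot,y_0)$ and
then to $F_2(\eta,\cdot)$, using $x_0,y_0\le1$. The outcome is
$F_2(\eta,\eta)\ge-16U/\eta^2=-B$. Hence $|F_i|\le B$ on $\cS^2\cap[\eta,\Gamma]^2$
for $3\le i\le t-2$.

\emph{Averaging.} Let $\bar F$ be the average of $F_3,F_5,\dots,F_{t-3}$ and $\bar G$
the average of $F_4,F_6,\dots,F_{t-2}$. On $\cS^2\cap[\eta,\Gamma]^2$,
\[
0\le\bar G-\bar F\le(F_{t-2}-F_3)/n\le2B/n.
\]
Let $\lfloor\cdot\rfloor$ denote rounding down to $\cS$. The function
$\theta(x)=2\eta+x/(1+\eta x)$ lies in $\cM$, takes values in $[2\eta,\Gamma]$, and
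satisfies $x\le\theta(x)\le x+2\eta$ on $[0,1]$. Define
\[
F(x,y)=\bar F(\theta(x),\lfloor\theta(y)\rfloor),\qquad
G(x,y)=\bar G(\lfloor\theta(x)\rfloor,\theta(y)).
\]
By (M3) this is a test pair, and it is bounded by $B$. The rows of $\bar F$ and the
columns of $\bar G$ that occur here have slope at most $2B/\eta$ on $[2\eta,\Gamma]$,
by concavity. Therefore $\Delta\le6B/n$. Finally, \eqref{eq:mono} gives
$\ip F{p_0}\ge\ip{F_1}{p_0}>0$ and $F(A)\le F_{t-2}(A')=-1$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every lottery, $\esum=(\pi^4V+o(1))/\ln^2t$. More precisely:

(i) For every lottery, every $\gamma>1$ and all sufficiently large $t$, there is a
$t$-message protocol with
\[
\alpha\le\mu+\frac{\gamma\pi^4V_A}{\ln^2t},\qquad
\beta\le1-\mu+\frac{\gamma\pi^4V_B}{\ln^2t}.
\]

(ii) For every $\gamma\in(0,1)$ there is a number $T$, independent of the lottery,
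such that $\esum\ge\gamma\pi^4V/\ln^2(t/V)$ whenever $t/V\ge T$.
\end{theorem}

\section{Achievability}\label{sec:ach}

By Theorem~\ref{thm:char}(ii), it is enough to rule out certain test pairs. We do so
by averaging over a narrow pencil of lines through one point.

\subsection{Concavity along lines of negative slope}

Consider the entire function
\[
\psi(D):=\left(\int_{-1/2}^{1/2}\cos(\pi\tau)e^{i\tau D}\,d\tau\right)^2
=\left(\frac{2\pi\cos(D/2)}{\pi^2-D^2}\right)^2.
\]
It satisfies $|\psi(D)|\le e^{|\Imag D|}$, and Plancherel's theorem gives
$\int D^2\psi=\pi^2\int\psi$. For $L\ge1$ let $S_L$ have density
$k_L(s)=c_L\psi(Ls)e^{-s^2}$, where the normalizing constant $c_L$ is $O(L)$. This
density is even. The factor $e^{-s^2}$ decreases with $|s|$, so it cannot increase
the second moment. Together with $\psi(D)=O(D^{-4})$, this gives
\begin{equation}\label{eq:moments}
\eE S_L^2\le\pi^2/L^2,\qquad\eE|S_L|^3=o(L^{-2}),\qquad
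\eE[S_L^2e^{|S_L|}]=O(L^{-2}).
\end{equation}

Given $A=(a,b)$, $0<v\le a$ and $0<u\le b$, define
\begin{equation}\label{eq:Phi}
P(\sigma)=(a+ve^\sigma,\,b-u),\quad P'(\sigma)=(a-v,\,b+ue^{-\sigma}),\quad
\Phi(\sigma)=\frac{F(P(\sigma))+e^\sigma G(P'(\sigma))}{1+e^\sigma}.
\end{equation}
With the weights in $\Phi$, the points $P(\sigma)$ and $P'(\sigma)$ have barycenter
$A$. Every segment of negative slope with $A$ in its relative interior arises in this
way.

\begin{lemma}\label{lem:pencil}
Let $(F,G)$ be a test pair with $|F|,|G|\le B$ and $\Delta\le B\delta$, where
$0<\delta\le\frac12$. For $\sigma_0\in\rR$ and $L\ge1$,
\[
\eE\,\Phi(\sigma_0+S_L)\le F(A)+CBLe^{\pi L}\delta\ln(1/\delta),
\]
where $C$ depends only on $\sigma_0$.
\end{lemma}

The proof is in Appendix~\ref{app:pencil}. The lemma says that a mismatch of about
$e^{-\pi L}$ still forces concavity along lines of negative slope, once the
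logarithm of the slope is blurred by about $\pi/L$. The next lemma, proved in
Appendix~\ref{app:short}, bounds the cost of the blurring.

\begin{lemma}\label{lem:flat}
Let $F$ be smooth on $(0,\infty)^2$ and concave along all lines of negative slope,
and let its rows and columns satisfy (M2). Suppose that $F$ is affine on the segment
$x+y=1$. Then its gradient is a constant $(c_A,c_B)$ on that segment, and for $0<z<1$,
\[
-\tfrac12F_{xx}(z,1-z)=-\tfrac12F_{yy}(z,1-z)\le c_Az+c_B(1-z).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Fix $\gamma>1$. For integers $L$ put
\[
t_L=2\lceil e^{\gamma\pi L}\rceil,\qquad\eta=L^{-3},\qquad
A_L=A^*+\gamma\pi^2L^{-2}(V_A,V_B).
\]
We show that $A_L+(3\eta,3\eta)$ is reachable in $t_L$ moves for all large $L$. Since
$\ln t_L\sim\gamma\pi L$, Fact~\ref{fact:games}(i) then gives the assertion with any
factor exceeding $\gamma^3$ in place of $\gamma$, which suffices. Suppose that
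reachability fails for infinitely many $L$. All limits below are taken along
subsequences of these $L$.

\emph{Step 1: Normalization.} Theorem~\ref{thm:char}(ii) supplies test pairs
$(F_L,G_L)$. Every test pair satisfies $F(P)\le F(P')+2\Delta$ for $P\le P'$. With
$c=\frac12\min(\mu,1-\mu)$, it follows that $F_L(1,1)-F_L(c,c)\ge\frac12$ for large
$L$. After subtracting a constant from the pair and rescaling it, we have
\begin{equation}\label{eq:norm}
F_L(A^*)=0,\qquad F_L(1,1)-F_L(c,c)=1,\qquad\ip{F_L}{p_0}>F_L(A_L).
\end{equation}
The pair is bounded by $O(L^{18})$ and has mismatch $O(L^{18}e^{-\gamma\pi L})$. Thus
the error term in Lemma~\ref{lem:pencil} is $o(L^{-2})$ for each fixed $\sigma_0$.

\emph{Step 2: The limit functional.} The functions $F_L,G_L$ are uniformly bounded on
$[c,1]^2$. Applying (M1) to rows and then to columns bounds them on every compact
subset of $(0,\infty)^2$. On such a set the rows of $F_L$ and the columns of $G_L$
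are uniformly Lipschitz, and the mismatch tends to zero. Hence a subsequence of
$F_L$ and $G_L$ converges locally uniformly to a common limit $F$. By (M2), the rows
of $F_L$ and the columns of $G_L$ converge with all their derivatives, and the rows
and columns of $F$ satisfy (M1) and (M2).

On each compact set we therefore have bounds
$|\partial_x^jF|,|\partial_y^jF|\le C^{j+1}j!$ for all $j$. A function that satisfies
such locally uniform bounds in each variable separately is jointly real analytic
\cite{Browder}. So $F$ is real analytic on $(0,\infty)^2$.

If $(1,0)$ is an atom of $p_0$, we also need the row $y=0$. The values of $F_L$ at the
atoms are bounded above, so \eqref{eq:norm} bounds $F_L(1,0)$ below. Monotonicity then
bounds $|F_L(1,0)|$ and $|F_L(2,0)|$. Along a further subsequence, $F_L(\cdot,0)$
converges on $(0,\infty)$ with all derivatives. Call the limit $F(\cdot,0)$. It
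satisfies (M2), and $F(x,0)\le F(x,y)$ for $y>0$. If $(0,1)$ is an atom, define
$F(0,\cdot)$ from $G_L(0,\cdot)$ in the same way.

\emph{Step 3: The limit is affine on the segment $x+y=1$.} Let $\Phi_L$ be the
function \eqref{eq:Phi} for $(F_L,G_L)$, with $A,u,v$ fixed and with $P,P'$ on a row
and a column covered by Step~2. Concave functions grow at most linearly, so $\Phi_L$
is bounded uniformly in $L$ and $\sigma$. It also converges locally uniformly, with
all derivatives. Since $S_L\to0$ in probability, Lemma~\ref{lem:pencil} shows that
$F$ is concave along every line of negative slope in $(0,\infty)^2$.

Let $\ell$ be the affine function tangent to $F$ at $A^*$, with gradient $(c_A,c_B)$.
Note that $\ell(A^*)=0$. Then $F\le\ell$ on the open segment $x+y=1$. This extends to
an atom at $(1,0)$, because
\[
F(1,0)=\lim_{z\uparrow1}F(z,0)\le\liminf_{z\uparrow1}F(z,1-z),
\]
and likewise to an atom at $(0,1)$. But $\ip F{p_0}\ge0=\ip\ell{p_0}$ by
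\eqref{eq:norm}. So $F=\ell$ at every atom. By concavity, $F=\ell$ between $A^*$ and
each atom, and by analyticity $F=\ell$ on the whole open segment.

Lemma~\ref{lem:flat} now applies. For every atom $(z,1-z)$ with $z>\mu$ it gives, as
$\tau\to0$,
\begin{equation}\label{eq:curv}
(F-\ell)(z+\tau,1-z)=-Q(z)\tau^2+O(\tau^3),\qquad Q(z)\le c_Az+c_B(1-z).
\end{equation}
The case $z=1$ needs a separate check. Each row with $0<y<1$ is concave and tangent
to $\ell$, so $F(x,0)\le F(x,y)\le\ell(x,y)$. Letting $y\downarrow0$ gives
$F(\cdot,0)\le\ell(\cdot,0)$, with equality at $x=1$. Hence $F_x(1,0)=c_A$, and (M2)
gives $Q(1)\le c_A$. For atoms with $z<\mu$, the analogue of \eqref{eq:curv} holds for
$(F-\ell)(z,1-z+\tau)$.

\emph{Step 4: Terms of order $L^{-2}$.} The law of $X$ is a finite mixture of laws
with mean $\mu$ and at most two atoms. Take a component with atoms $\mu+u$ and
$\mu-v$. Let $X'$ have this law, and let $p'$ be the pmf of $(X',1-X')$. Use
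\eqref{eq:Phi} with $A=A^*$ and $\sigma_0=\ln(u/v)$, so that
\[
P(\sigma_0+s)=(\mu+ue^s,\,1-\mu-u),\qquad P'(\sigma_0+s)=(\mu-v,\,1-\mu+ve^{-s}),
\]
and $\Phi_L(\sigma_0)=\ip{F_L}{p'}+o(L^{-2})$. The barycenter of $P$ and $P'$ is
always $A^*$, so $\ell$ contributes nothing to the limit $\Phi$ of $\Phi_L$. By
\eqref{eq:curv},
\[
-\tfrac12\Phi''(\sigma_0)=\eE[(X'-\mu)^2Q(X')]
\le\eE[(X'-\mu)^2(c_AX'+c_B(1-X'))]=:W'.
\]
Here $W'\ge0$, since $c_A,c_B\ge0$. By the bounds in Step~3, the second-order Taylor
remainder of $\Phi_L$ at $\sigma_0$ is $O(|s|^3)$, uniformly in $L$ and $s\in\rR$. The
symmetry of $S_L$ and \eqref{eq:moments} yield
\[
\eE\,\Phi_L(\sigma_0+S_L)\ge\ip{F_L}{p'}-\pi^2L^{-2}W'-o(L^{-2}).
\]
By Lemma~\ref{lem:pencil} the left side is at most $o(L^{-2})$. Averaging over the
components, of which a point mass at $\mu$ contributes zero, gives
\[
\ip{F_L}{p_0}\le\pi^2L^{-2}(c_AV_A+c_BV_B)+o(L^{-2}).
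\]
On the other hand, $\partial_xF_L\to F_x$ and $\partial_yG_L\to F_y$ uniformly near
$A^*$. Moving from $A^*$ to $A_L$ along a column of $G_L$ and then a row of $F_L$, we
obtain
\[
F_L(A_L)=\gamma\pi^2L^{-2}(c_AV_A+c_BV_B)+o(L^{-2}).
\]
Since $\gamma>1$, \eqref{eq:norm} forces $c_A=c_B=0$. Each row of $F$ with $0<y<1$ then
has value and derivative zero at $x=1-y$, and so vanishes identically by (M2) and
analyticity. This contradicts $F(1,1)-F(c,c)=1$. \hfill$\square$

\section{Converse}\label{sec:conv}

\subsection{A family of tight functionals}

For $c,d>0$ define
\[
F_{c,d}(x,y):=x+y-\frac{(x+y-1)^2}{cxy+x+y+d},\qquad\lambda_y:=\frac{y+d}{cy+1}.
\]
The denominator equals $(cy+1)(x+\lambda_y)$. Up to a term that depends only on $y$,
partial fractions give
\begin{equation}\label{eq:row}
F_{c,d}(x,y)=\frac{cy}{cy+1}\,x+\frac{(y-1-\lambda_y)^2}{y+d}\cdot\frac{x}{x+\lambda_y}.
\end{equation}
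Thus the rows of $F_{c,d}$ lie in $\cM$, and by symmetry so do its columns. Moreover,
$F_{c,d}=1$ on the support of $p_0$.

Suppose that $(\alpha,\beta)$ is reachable in $t$ moves, and put
$\varepsilon=\alpha+\beta-1$. Theorem~\ref{thm:char}(i), applied to the functionals
$x$ and $y$, gives $0\le\alpha-\mu\le\varepsilon$. Let $h$ be the sum of the
horizontal moves and $h'$ the sum of the vertical ones. Each has $\ell_1$-norm at
most $2t$. Define the profile of row $y$ by
\[
H_y(\lambda):=\frac1V\sum_xh(x,y)\frac{x}{x+\lambda}\ \ge0.
\]
The columns of $h'$ sum to zero, so
\[
V\sum_yH_y(\lambda)=\frac{\alpha}{\alpha+\lambda}-\eE\frac{X}{X+\lambda}
=\left(\frac{\alpha}{\alpha+\lambda}-\frac{\mu}{\mu+\lambda}\right)
+\frac{\lambda}{(\mu+\lambda)^2}\,\eE\frac{(X-\mu)^2}{X+\lambda}.
\]
Consequently
\begin{equation}\label{eq:mass}
\frac{\lambda}{(1+\lambda)^3}\le\sum_yH_y(\lambda)\le\frac1{\lambda^2}
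+\frac{\varepsilon}{V\lambda}.
\end{equation}
Put $J(c,d):=\sum_y(y-1-\lambda_y)^2H_y(\lambda_y)/(y+d)$, and define $J'(c,d)$ in
the same way from the columns of $h'$. Since
$\ip{F_{c,d}}{h+h'}=F_{c,d}(\alpha,\beta)-1\le\varepsilon$, equation \eqref{eq:row}
implies
\begin{equation}\label{eq:J}
J(c,d)+J'(c,d)\le\varepsilon/V.
\end{equation}
We use two cases. For $(c,d)=(1/\lambda,\lambda)$ every $\lambda_y$ equals $\lambda$,
and so
\begin{equation}\label{eq:conc}
\sum_y\frac{(y-1-\lambda)^2}{y+\lambda}H_y(\lambda)\le\varepsilon/V.
\end{equation}
For the second case, drop the terms with zero coordinate and let $d\downarrow0$. Then
\eqref{eq:J} holds with $d=0$, with sums over $y>0$ and with $1/\lambda_y=c+1/y$.

Inequality \eqref{eq:conc} makes row $y$ concentrate near $\lambda=y-1$. The
following classical fact limits such concentration. Its proof is recalled in
Appendix~\ref{app:short}.

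\begin{lemma}[Cf.\ \cite{Bohman}]\label{lem:bohman}
If the Fourier transform of a finite positive measure $\rho$ on $\rR$ vanishes outside
$[-1,1]$, then $\int D^2\,\rho(dD)\ge\pi^2\rho(\rR)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

By Fact~\ref{fact:games}(ii) it suffices to prove the assertion for point games.
Suppose that it fails for some $\gamma<1$. Then there is a sequence of lotteries and
games with
\[
L:=\frac1\pi\ln\frac tV\to\infty,\qquad\frac\varepsilon V<\frac{\gamma\pi^2}{L^2}.
\]
Write $\lambda=e^s$, and define a measure $\nu_L$ on pairs $(s,D)\in\rR^2$ by
\[
\int f\,d\nu_L=\sum_{y>1}\int f\bigl(s,\,L(s-\ln(y-1))\bigr)H_y(e^s)e^{-s^2}\,ds.
\]

\emph{Step 1: Tightness.} By \eqref{eq:mass}, the total masses are bounded and the
tails in $s$ are uniformly small. For $s$ in a compact set, the coefficient
$(y-1-\lambda)^2/(y+\lambda)$ is at least a positive constant times $\min\{1,D^2/L^2\}$
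if $y>1$, and at least a positive constant if $y\le1$. On such a set,
\eqref{eq:conc} shows that $\{|D|>K\}$ has mass $O(K^{-2})$ for $K\le L$, and that the
omitted rows $y\le1$ have total profile $O(L^{-2})$. Hence a subsequence converges
weakly to a finite measure $\nu$. By \eqref{eq:mass}, the $s$-marginal of $\nu$
dominates $e^{-s^2}\lambda(1+\lambda)^{-3}ds$.

\emph{Step 2: The limit is band-limited in $D$.} Let $\pi/2<\vartheta<\pi$. On the
strip $|\Imag s|\le\vartheta$, each $H_y(e^s)$ is analytic, and
$|x/(x+e^s)|\le1/\sin\vartheta$ for $x\ge0$. Thus
$\sum_y|H_y(e^s)|\le2e^{\pi L}/\sin\vartheta$ on the strip. Shifting each integral to
the line $\Imag s=\vartheta\operatorname{sign}\tau$ gives, for real $\omega$ and $\tau$,
\[
\left|\int e^{i\omega s+i\tau D}\,d\nu_L\right|
\le C(\vartheta,\omega)\,e^{(\pi-\vartheta|\tau|)L}.
\]
Choosing $\vartheta$ close to $\pi$, we see that the Fourier transform of $\nu$
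vanishes for all $\omega$ when $|\tau|>1$. By uniqueness of Fourier transforms in $s$,
$\int g(s)e^{i\tau D}d\nu=0$ for all bounded Borel $g$ and all $|\tau|>1$. For
$g\ge0$, Lemma~\ref{lem:bohman} therefore yields
\begin{equation}\label{eq:unc}
\int g(s)D^2\,d\nu\ge\pi^2\int g(s)\,d\nu.
\end{equation}

\emph{Step 3: Averaging the functionals.} Let $\varphi$ be a continuous probability
density with compact support in $(0,\infty)$. In row $y$, substitute
$c=1/\lambda-1/y$, so that $|dc|=ds/\lambda$. Discarding the rows $y\le1$, we get
\[
L^2\!\int\varphi(c)J(c,0)\,dc\ge\int e^{s^2}\varphi\Bigl(\frac1\lambda-\frac1y\Bigr)
\frac\lambda y\,L^2\bigl(1-e^{-D/L}\bigr)^2d\nu_L,\qquad y=1+\lambda e^{-D/L}.
\]
The integrand is nonnegative and converges locally uniformly to $g(s)D^2$, where
\[
g(s)=e^{s^2}\varphi\Bigl(\frac1{\lambda(1+\lambda)}\Bigr)\frac{\lambda}{1+\lambda}
\]
is continuous and has compact support. By weak convergence, \eqref{eq:unc} and Step~1,
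\begin{align*}
\liminf L^2\!\int\varphi(c)J(c,0)\,dc
&\ge\pi^2\int\varphi\Bigl(\frac1{\lambda(1+\lambda)}\Bigr)\frac{\lambda\,d\lambda}{(1+\lambda)^4}\\
&=\pi^2\int\varphi(c)\frac{\lambda^3}{(1+\lambda)^2(1+2\lambda)}\,dc,
\end{align*}
where $\lambda(1+\lambda)=1/c$ in the last integral. The fraction there tends to
$\frac12$ as $c\downarrow0$. If $\varphi$ is supported close enough to $0$, the right
side thus exceeds $\gamma\pi^2/2$. The same argument applies to $J'$ along a further
subsequence. Adding the two bounds contradicts \eqref{eq:J}. \hfill$\square$

\section{Examples: coin flipping with and without penalties}\label{sec:ex}

Put $\kappa=1+2\Lambda$ and $r=\Lambda/\kappa$. Adding $\Lambda$ to all rewards and
dividing by $\kappa$ turns the penalized coin into the lottery in which $X$ is uniform
on $\{r,1-r\}$. Here $V=1/(4\kappa^2)$ and $V_A=V_B=V/2$. Bias $\epsilon$ means
$\alpha,\beta\le\frac12+\epsilon/\kappa$. Substituting these values into
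Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For each fixed $\Lambda\ge0$,
\[
\lim_{\epsilon\to0}\sqrt\epsilon\,\ln N_\Lambda(\epsilon)=\frac{\pi^2}{\sqrt{8(1+2\Lambda)}}.
\]
In particular, the least bias of a $t$-message weak coin flipping protocol is
$(\pi^4/8+o(1))/\ln^2t$.
\end{corollary}

\begin{corollary}
Let $\Lambda=\Lambda(\epsilon)$. As $\epsilon\to0$, $N_\Lambda(\epsilon)$ is bounded
by a polynomial in $1/\epsilon$ if and only if
$\Lambda=\Omega(1/(\epsilon\ln^2(1/\epsilon)))$.
\end{corollary}

\begin{proof}
\emph{Necessity.} Suppose that $t=\lceil\epsilon^{-K}\rceil$ messages suffice, where
$K\ge1$. We may assume that $\kappa\le1/\epsilon$. Theorem~\ref{thm:main}(ii), which is
uniform in the lottery, gives
$2\epsilon/\kappa\ge\pi^4/(8\kappa^2\ln^2(4\kappa^2t))$ for small $\epsilon$. Hence
$\kappa=\Omega(1/(\epsilon\ln^2(1/\epsilon)))$.

\emph{Sufficiency.} By \eqref{eq:moments} there is a constant $C_1$ with
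$\eE[2(e^{S_L}-1)^2/(1+e^{S_L})]\le C_1/L^2$. For large $L$ put
\[
\eta=C_1/(\kappa L)^2,\qquad a=\tfrac12+\eta,\qquad u=v=a-r\le1/\kappa.
\]
Use \eqref{eq:Phi} with $A=(a,a)$ and $\sigma_0=0$. Under the probability density
$2k_L(\sigma)/(1+e^\sigma)$, the abscissa $\xi=a+ue^\sigma\ge\frac12$ of $P(\sigma)$ has
mean $\bar\xi=1-r+2\eta$ and variance at most $\eta$. Therefore
\[
\eE[1/\xi]=1/\bar\xi+\eE[(\xi-\bar\xi)^2/\xi]/\bar\xi^2\le(1+2\eta/\bar\xi)/\bar\xi
\le1/(1-r).
\]
By (M1) and Jensen's inequality, $\eE F(\xi,r)\ge F(1-r,r)$. The same holds for $G$ at
$P'$. So every bounded test pair satisfies $\eE\,\Phi(S_L)\ge\ip F{p_0}-\Delta$.

Take $t=2\lceil(\kappa L)^{13}e^{4L}\rceil$. If $A+(3\eta,3\eta)$ were not reachable in
$t$ moves, Theorem~\ref{thm:char}(ii) and Lemma~\ref{lem:pencil} would give
\[
1<O\bigl((\kappa L)^{12}Le^{\pi L}t^{-1}\ln t\bigr).
\]
This is false for large $L$, uniformly in $\kappa\ge1$. Hence $t$ messages achieve bias
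$4\kappa\eta=4C_1/(\kappa L^2)$. Lowering the penalty cannot make the task easier, so we
may assume that $\kappa=c/(\epsilon\ln^2(1/\epsilon))$ for a constant $c>0$. Taking $L$
to be a large enough multiple of $\ln(1/\epsilon)$ gives bias at most $\epsilon$ with
polynomial $t$.
\end{proof}

\begin{remark}
Inequalities \eqref{eq:mass} and \eqref{eq:J} are not asymptotic, and they use only
the sums $h$ and $h'$. With $c=d=1$ they give $\varepsilon\ge V/8$ for any game whose
coordinates are all at most $1$. For $\Lambda=0.01$, this means a bias above $10^{-2}$
whenever the unscaled coordinates are at most $1.02$. The numerically found game
displayed in \cite{AMMS} appears to have coordinates in this range and a far smaller
bias. We have not been able to reconcile the two. No result of \cite{AMMS} is used in
our proofs.
\end{remark}

\section{Concluding remarks}

We have determined the leading term of the minimum sum-bias for every quantum lottery,
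and with it the sharp message complexity of weak coin flipping with any fixed penalty.
Both bounds were obtained by studying functionals that respect the moves of each party.

Some questions remain. The $o(1)$ terms come from compactness arguments, and we have
not estimated them. Our protocols are obtained by duality, so explicit ones with the
same exponent and little memory would be of interest. We have also found only one
division $(V_A,V_B)$ of the optimal sum-bias between the parties, and the full region
of pairs $(\alpha,\beta)$ is open.

\appendices

\section{Proof of Fact~\ref{fact:games}}\label{app:games}

We follow the approach of \cite{Mochon,ACGKM}.

(i) Let $p,q\ge0$ be nonzero finitely supported functions on $[0,\infty)$ with
$\sum f\,(q-p)\ge0$ for all $f\in\cM$. Let $D_p,D_q$ be the diagonal matrices that list
their support points. We claim that some real matrix $E$ satisfies
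\begin{equation}\label{eq:E}
E\sqrt q=\sqrt p,\qquad E^TE\preceq I,\qquad E^TD_pE\preceq D_q.
\end{equation}
Consider the pairs of symmetric matrices that dominate $(E^TE,E^TD_pE)$ for some $E$
with $E\sqrt q=\sqrt p$. They form a closed convex set. If $(I,D_q)$ lay outside it,
separation would give $M,N\succeq0$ with
\[
\Tr M+\Tr ND_q<\inf_E\sum_xe_x^T(M+xN)e_x,
\]
where the $e_x$ are the rows of $E$. Adding a small multiple of $I$, we may take
$M\succ0$. Minimizing each row subject to $e_x^T\sqrt q=\sqrt{p(x)}$ shows that the
right side equals $\sum p(x)f(x)$, where
\[
f(x)=1\big/\bigl(\sqrt q^{\,T}(M+xN)^{-1}\sqrt q\bigr).
\]
This function is positive and continuous on $[0,\infty)$, and it is analytic with
$\Imag f\ge0$ in the upper half-plane. So $f\in\cM$. Using a coordinate vector in the
same minimization gives $q(x)f(x)\le M_{xx}+xN_{xx}$. Thus
$\sum pf\le\sum qf\le\Tr M+\Tr ND_q$, a contradiction.

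The protocol runs the game backwards, through the states
\[
\Psi_i=\sum_{x,y}\sqrt{p_i(x,y)}\,|y\rangle_{\mathsf A}|x,y\rangle_{\mathsf M}|x\rangle_{\mathsf B},
\]
starting from the product state $\Psi_t$. Bob undoes the horizontal move $i$ as follows.
Let $E_y$ satisfy \eqref{eq:E} for $q=p_i(\cdot,y)$ and $p=p_{i-1}(\cdot,y)$. Let $T$ map
$|x,y\rangle_{\mathsf M}|x\rangle_{\mathsf B}$ to
$\sum_{x'}E_y(x',x)|x',y\rangle_{\mathsf M}|x'\rangle_{\mathsf B}$ when $p_i(x,y)>0$, and
let $T$ annihilate all other basis vectors. Bob performs the measurement
$\{T,\sqrt{I-T^*T}\}$, aborts on the second outcome, and otherwise returns $\mathsf M$.
Alice undoes vertical moves in the same way.

In honest play $T\Psi_i=\Psi_{i-1}$, so nobody aborts. At the end, measuring
$\mathsf A$ and $\mathsf B$ produces the lottery. Let
$\hat x=\sum_xx|x\rangle\langle x|_{\mathsf B}$. By \eqref{eq:E},
$T^*\hat xT\preceq\hat x$. The expectation of $\hat x$ on the branch where Bob has not
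aborted starts at $\alpha$, does not increase at his steps, and cannot be changed by
Alice. So her cheating value is at most $\alpha$. The bound for Bob is symmetric.

(ii) Purify the protocol. It becomes a sequence of $n=t+1$ unitaries $U_i$, alternately
on $\mathsf{AM}$ and $\mathsf{MB}$, applied to a pure product state and followed by
projective measurements on $\mathsf A$ and $\mathsf B$. We may assume that the first
step sets aside the initial content of $\mathsf M$. Let $X_n\succeq0$ on $\mathsf B$ and
$Y_n\succeq0$ on $\mathsf A$ be the observables giving Alice's and Bob's payoffs.

By Uhlmann's theorem, a cheating Alice can realize exactly those sequences of states on
$\mathsf{MB}$ that start with Bob's prescribed marginal, evolve by $U_i$ at Bob's steps,
and keep their $\mathsf B$-marginal at her steps. So $\alpha$ is the value of a
semidefinite program. Its dual is strictly feasible, as multiples of the identity show.
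Hence there are operators $X_i\succeq0$ on $\mathsf B$ such that
\[
I\otimes X_{i-1}\succeq U_i^*(I\otimes X_i)U_i\ \text{ at Bob's steps},\qquad
X_{i-1}=X_i\ \text{ at Alice's steps},
\]
and $X_0$ has mean at most $\alpha+\delta$ in the initial state. Define $Y_i$ on
$\mathsf A$ symmetrically.

Let $q_i$ be the joint spectral law of $(X_i,Y_i)$ in the honest state after step $i$.
Then $q_n=p_0$. At a step of Bob, $Y_{i-1}=Y_i$ commutes with $U_i$. Restricting to each
of its eigenspaces and using operator monotonicity shows that $q_{i-1}-q_i$ is a
horizontal move. Alice's steps give vertical moves. Finally, $q_0$ is a product law with
means at most $\alpha+\delta$ and $\beta+\delta$. By Jensen's inequality, two more moves
take it to $(\alpha+\delta,\beta+\delta)$. One zero move may be needed at the start.
\hfill$\square$

\section{Proof of Lemma~\ref{lem:pencil}}\label{app:pencil}

Replace $F(x,y)$ by $F(a-v+vx,\,b-u+uy)/B$, and do the same for $G$. By (M3) we may thus
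assume that $B=1$, $A=(1,1)$, $P(\sigma)=(1+e^\sigma,0)$ and
$P'(\sigma)=(0,1+e^{-\sigma})$. Implied constants may depend on $\sigma_0$. Put
\[
k(s)=k_L(s-\sigma_0),\qquad w(r)=\frac1\pi\Imag k(r+i\pi),\qquad\text{so that}\quad
|w(r)|=O\bigl(Le^{\pi L}e^{-(r-\sigma_0)^2}\bigr).
\]
The function $k$ is entire, is real on $\rR$, and has Gaussian decay in horizontal
strips. We have
\begin{equation}\label{eq:w}
\int w(r)\,dr=0,\qquad\int rw(r)\,dr=-1,\qquad\int w(r)\frac{e^s}{e^s+e^r}\,dr=k(s).
\end{equation}
The first two identities follow by shifting the contour to the real axis. For the third,
integrate $k(z)e^s/(e^s-e^z)$ around the strip $|\Imag z|\le\pi$. Its only pole there is
at $z=s$, with residue $-k(s)$.

For $f\in\cM$, equation \eqref{eq:loewner} gives
$f(x)/x=f(0)/x+m_\infty+\int m(d\lambda)/(x+\lambda)$. By \eqref{eq:w}, for
$\lambda\ge0$,
\[
\int\frac{w(\xi-\zeta)}{1+e^\xi+\lambda}\,d\xi=\frac{k(\ln(1+\lambda)-\zeta)}{1+\lambda}\ge0.
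\]
This proves the first of the two inequalities
\begin{equation}\label{eq:rowcol}
\int w(\xi-\zeta)\frac{f(1+e^\xi)}{1+e^\xi}\,d\xi\ge k(-\zeta)f(0),\qquad
-\int w(\xi-\zeta)\frac{f(1+e^\zeta)}{1+e^\zeta}\,d\zeta\ge k(\xi)f(0).
\end{equation}
The second follows on replacing $k(s)$ by $k(-s)$, which turns $w(r)$ into $-w(-r)$.

Let $R=\ln(1/\delta)$ and
\[
K_F(\xi,\zeta)=\frac{F(1+e^\xi,1+e^\zeta)}{(1+e^\xi)(1+e^\zeta)},
\]
and define $K_G$ likewise. Apply the first inequality in \eqref{eq:rowcol} to the rows
$y=1+e^\zeta$ of $F$, and integrate over $\zeta>-R$ with weight $1/(1+e^\zeta)$. Apply
the second to the columns $x=1+e^\xi$ of $G$, and integrate over $\xi>-R$ with weight
$1/(1+e^\xi)$. All integrals converge absolutely. Adding the results gives
\begin{multline}\label{eq:sum}
\iint w(\xi-\zeta)\bigl(1_{\zeta>-R}K_F-1_{\xi>-R}K_G\bigr)\,d\xi\,d\zeta\\
\ge\int_{\sigma<R}k(\sigma)\frac{e^\sigma F(P'(\sigma))}{1+e^\sigma}\,d\sigma
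+\int_{\sigma>-R}k(\sigma)\frac{G(P(\sigma))}{1+e^\sigma}\,d\sigma.
\end{multline}
The right side is $\eE\,\Phi(\sigma_0+S_L)+O(\delta)$. Indeed, interchanging $F$ and $G$
costs at most $\delta$, and
$\int_{|\sigma|\ge R}k\le\delta\int e^{|\sigma|}k=O(\delta)$.

On the left side, replacing $K_G$ by $K_F$ costs at most $\delta(R+1)\int|w|$. With
$r=\xi-\zeta$, the left side then becomes
\[
\int w(r)\int\bigl(1_{\zeta>-R}-1_{\zeta>-R-r}\bigr)K_F(\zeta+r,\zeta)\,d\zeta\,dr.
\]
The inner integral is over an interval of length $|r|$, on which $\xi,\zeta\le-R+|r|$,
and the difference of the indicators integrates to $-r$. The rows of $F$ and the columns
of $G$ have slope at most $2$ on $[1,\infty)$. On that interval, therefore,
\[
|K_F(\xi,\zeta)-F(1,1)|\le3(e^\xi+e^\zeta)+2\delta\le8\delta e^{|r|}.
\]
By \eqref{eq:w}, the double integral equals
$F(1,1)+O\bigl(\delta\int|r|e^{|r|}|w(r)|\,dr\bigr)$. The bound on $w$ and
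\eqref{eq:sum} complete the proof. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:chain}, \ref{lem:flat} and \ref{lem:bohman}}
\label{app:short}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $\mathcal C$ be the convex cone of restrictions to $\cS^2$ of tuples
$(F_1,\dots,F_t)$ with the stated rows and columns. Its dual cone consists of the tuples
that satisfy the inequalities defining alternating moves. Let $\mathcal Z$ be the compact
convex set of tuples $(p_i-p_{i-1})_{i\le t}$, where $p_1,\dots,p_{t-1}$ are arbitrary
pmfs on $\cS^2$ and $p_t$ is the point mass at $Z$.

By hypothesis, $\mathcal Z$ does not meet the dual cone of $\mathcal C$. So some element
of the closure of $\mathcal C$ is strictly negative on $\mathcal Z$. By compactness of
$\mathcal Z$, it can be chosen in $\mathcal C$ itself. Maximizing over
$p_1,\dots,p_{t-1}$ gives
\[
F_t(Z)-\ip{F_1}{p_0}+\sum_{i<t}\max_{\cS^2}(F_i-F_{i+1})<0.
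\]
The left side is unchanged when a constant is added to any $F_i$. Choose the constants so
that $F_t(Z)$ and all the maxima vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
On the segment, $F_{xx}-2mF_{xy}+m^2F_{yy}\le0$ for all $m>0$, with equality at $m=1$.
The derivative in $m$ must vanish there, so $F_{xx}=F_{xy}=F_{yy}$. The gradient is
therefore constant along the segment. Let $\ell$ be the common tangent plane. Then
\[
Q(z):=-\tfrac12F_{xx}(z,1-z)=\lim_{\tau\downarrow0}\tau^{-2}(\ell-F)(z+\tau,1-z)
\]
is a limit of convex functions of $z$, and so is convex. By (M2), $Q(z)\le c_A/z$ and
$Q(z)\le c_B/(1-z)$. Apply convexity on $[\eta,1-\eta]$, using the first bound at
$1-\eta$ and the second at $\eta$, and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bohman}]
We may assume that the second moment is finite. The Fourier transform of
$(D^2-\pi^2)\rho(dD)$ is then continuous and vanishes outside $(-1,1)$. With the Fej\'er
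kernel $\mathcal K_n(D)=\sum_{|j|<n}(1-|j|/n)e^{ijD}\ge0$, this gives
\[
\int(D^2-\pi^2)\,d\rho=\int(D^2-\pi^2)\,\mathcal K_n(D-\pi)\,d\rho.
\]
The integrand on the right is nonnegative for $|D|\ge\pi$. For $|D|<\pi$,
\[
\mathcal K_n(D-\pi)\le\min\left\{n,\frac1{n\cos^2(D/2)}\right\}\le\frac1{\cos(D/2)}.
\]
So on this interval the integrand is uniformly bounded and tends to zero as
$n\to\infty$. Dominated convergence gives the claim.
\end{proof}

\end{document}
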